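\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{Remark}{Remark}
\newtheorem*{Definition}{Definition}

\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PO}{\mathrm{P}\Omega}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\M}{\mathrm{M}}
\DeclareMathOperator{\Wr}{wr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\soc}{soc}
\newcommand{\G}{\bar G}
\newcommand{\X}{\bar X}
\newcommand{\e}{\epsilon}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}

\begin{document}

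\title[Derangements of large prime order]{Primitive permutation groups and derangements of large prime order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite primitive permutation group and let $r$ be the largest prime divisor of its degree. We determine exactly when $G$ has no derangement of order $r$. Apart from two families with $r=3$ found by Burness and Giudici, this happens only for groups built from the action of a simple group of Lie type in characteristic $r$ on the cosets of certain subfield subgroups. As a consequence, every primitive group other than the elusive groups $\M_{11}\Wr K$ has a derangement whose order is one of the two largest primes dividing the degree.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $G$ be a transitive permutation group on a finite set $\Omega$ with $|\Omega|\geqs 2$. A \emph{derangement} is an element of $G$ that moves every point. Jordan showed that derangements always exist, and Fein, Kantor and Schacher \cite{FKS} used the Classification of Finite Simple Groups to find one of prime power order. Prime order cannot always be achieved, and $G$ is called \emph{elusive} when it has no derangement of prime order. Giudici \cite{G} proved that the primitive elusive groups are the wreath products $\M_{11}\Wr K$ of degree $12^m$, with $K\leqs S_m$ transitive. Much of the interest in elusive groups came from the Polycirculant Conjecture, which Freedman and Lee \cite{FL} have recently disproved; see \cite{Harper} for a survey.

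If a derangement has prime order, then that prime divides $|\Omega|$. Following \cite{BGW}, for a prime divisor $r$ of $|\Omega|$ we call $G$ \emph{$r$-elusive} if it has no derangement of order $r$. Burness and Giudici \cite[Theorem 1]{BG} showed that a primitive group whose degree is not a power of $2$ has a derangement of \emph{some odd} prime order, with two families of exceptions, built from $\M_{11}$ and the Tits group ${}^2F_4(2)'$. In this paper we ask for the most that could be true, namely a derangement whose order is the \emph{largest} prime divisor of the degree, and we find all the primitive groups that do not have one. The new examples come from the following subgroups.

\begin{Definition}
Let $T=\OO^{p'}(\G_\sigma)$ be a finite simple group of Lie type over $\mathbb F_q$, where $\G$ is a simple algebraic group of adjoint type in characteristic $p$ and $\sigma$ is a Frobenius endomorphism. A \emph{subfield subgroup} of $T$ is a subgroup $C_T(\tau)$, where $\tau$ is a Frobenius endomorphism of $\G$ with $\tau^k=\sigma$ for a prime $k$. We write $q=q_0^k$.
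\end{Definition}

\begin{Theorem}\label{t:main}
Let $G\leqs\Sym(\Omega)$ be a finite primitive permutation group and let $r$ be the largest prime divisor of $|\Omega|$. Then $G$ is $r$-elusive if and only if
$$T^m\trianglelefteqslant G\leqs L\Wr S_m$$
in product action on $\Omega=\Delta^m$, where $m\geqs1$, the group $L\leqs\Sym(\Delta)$ is primitive and almost simple with socle $T$, and one of the following holds for $H=T_\delta$:
\begin{itemize}
\item[{\rm (i)}] $T=\M_{11}$, $H=\PSL_2(11)$ and $r=3$;
\item[{\rm (ii)}] $T={}^2F_4(2)'$, $H=\PSL_2(25)$ and $r=3$;
\item[{\rm (iii)}] $T$ is of Lie type in characteristic $r$, $H$ is a subfield subgroup as in Table \ref{tab:sub}, and $r>\max\{3,h\}$.
\end{itemize}
In all other cases, $\soc(G)$ contains a derangement of order $r$.
\end{Theorem}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}
$$\begin{array}{llll}\hline
T&h&\mbox{Type of $H$}&\mbox{Condition}\\ \hline
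\PSL_d^\e(q)&d&\GL_d^\eta(q_0),\ \eta^k=\e&\gcd\big(d,\frac{q-\e}{q_0-\eta}\big)=1\\
\PSp_d(q),\ \PO_d^\e(q)&d&\mbox{same as $T$}&k\geqs3\\
G_2(q),\ {}^3D_4(q)&6&\mbox{same as $T$}&k\geqs5\\
F_4(q),\ E_6^\e(q)&12&\mbox{same as $T$}&k\geqs5\\
E_7(q)&18&\mbox{same as $T$}&k\geqs5\\
E_8(q)&30&\mbox{same as $T$}&k\geqs7\\ \hline
\end{array}$$
\caption{The subfield subgroups in Theorem \ref{t:main}(iii), $q=q_0^k$}\label{tab:sub}
\end{table}

\begin{Remark}
We add a few words on the three cases.
\begin{itemize}
\item[(a)] Cases (i) and (ii) are the groups in \cite[Theorem 1]{BG}, and we use \cite{BG} when $r=3$. Our contribution is the case $r\geqs5$.
\item[(b)] Case (iii) occurs. The action of $\PSL_2(263^3)$ on the cosets of $\PSL_2(263)$ is primitive of degree
$$3\cdot7^2\cdot13\cdot103\cdot109\cdot223\cdot263^2,$$
and every element of order $263$ has a fixed point.
\item[(c)] In (iii) the characteristic has to be the largest prime divisor of $|T:H|$. Whether this happens infinitely often is a question about cyclotomic polynomials at prime arguments, which we do not address.
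\end{itemize}
\end{Remark}

In case (iii) the next prime always works, which gives the following.

\begin{Corollary}\label{c:two}
Let $G\leqs\Sym(\Omega)$ be a finite primitive permutation group that is not one of the elusive groups $\M_{11}\Wr K$. Then $\soc(G)$ contains a derangement whose order is the largest or the second largest prime divisor of $|\Omega|$. If $|\Omega|$ has a prime divisor greater than $3$, then this order can be taken to be greater than $3$.
\end{Corollary}

Primitivity cannot be weakened to quasiprimitivity here. For example, $\PSL_2(1151)$ has cyclic Sylow $5$-subgroups, so its action of degree $2^7\cdot3^2\cdot5$ on the cosets of $C_{1151}{:}C_{115}$ is $5$-elusive. The result does extend if we count blocks instead of points.

\begin{Corollary}\label{c:quasi}
Let $G$ be a finite permutation group with a transitive minimal normal subgroup $N$; for instance, let $G$ be quasiprimitive. Let $\Sigma$ be a system of blocks on which $G$ acts primitively, and assume that $|\Sigma|$ has a prime divisor greater than $3$. Then $N$ contains a derangement whose order is greater than $3$ and is one of the two largest prime divisors of $|\Sigma|$.
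\end{Corollary}

Let us describe what was known. The $r$-elusive primitive groups with alternating or sporadic socle were determined for all $r$ by Burness, Giudici and Wilson \cite{BGW}, who also gave the reduction to almost simple groups. These parts of Theorem \ref{t:main} are therefore not new, although we include the short arguments that suffice here. Classical groups are studied in \cite{BGbook,BGloc}, where $r$-elusivity is characterised by arithmetic conditions, except for some reducible and imprimitive stabilisers when $r$ is the characteristic. In particular, the criterion for classical subfield subgroups is there, and we rely on \cite{BGloc} for irreducible almost simple subgroups in the defining characteristic. For exceptional groups, Burness and Korhonen \cite{BK} have settled the prime $2$, and we know of no such classification for odd primes.

The proof has two steps. First we use primitive prime divisors, in the manner of \cite{LPS}, to reduce to the case where $r$ exceeds the Coxeter number. For such primes, other than the characteristic, the Sylow theory of Brou\'e and Malle \cite{BM} shows that fusion is controlled by a reflection group over $\mathbb F_r$. Its regular vectors and its invariants then deal with most maximal subgroups uniformly (Section \ref{s:lie}). We depend on the Classification, on the published descriptions of maximal subgroups, and on Zavarnitsine's list \cite{Zav} of the simple groups with no prime divisor above $1000$.

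\medskip
\noindent\textbf{Notation.} For classical groups, Aschbacher's collections $\mathcal C_1,\ldots,\mathcal C_8,\mathcal S$ and the types of their members, we follow \cite{KL}. The dimension $d$ is at least $2,3,4,7$ for linear, unitary, symplectic and orthogonal groups, respectively. We write $a_\ell$ for the $\ell$-part of an integer $a$, $\Phi_e$ for the $e$th cyclotomic polynomial, and $\mathrm{Lie}(p)$ for the set of simple groups of Lie type in characteristic $p$.

\section{Simple groups}\label{s:simple}

Until Section \ref{s:prim}, $L$ is a primitive almost simple group with socle $T$ and point stabiliser $M$. We put $H=M\cap T$ and $n=|T:H|$, and $r$ denotes the largest prime divisor of $n$. Theorem \ref{t:main} will follow from the next result.

\begin{theorem}\label{t:simple}
The group $T$ is $r$-elusive if and only if $(T,H,r)$ is as in {\rm (i)}, {\rm (ii)} or {\rm (iii)} of Theorem \ref{t:main}. In each of these cases, $r$ does not divide $|\mathrm{Out}(T)|$.
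\end{theorem}

Since $T$ is $r$-elusive precisely when $H$ meets every class of elements of order $r$, Sylow's theorem gives the following.

\begin{lemma}\label{l:basic}
Suppose that $T$ is $r$-elusive.
\begin{itemize}
\item[{\rm (i)}] $r$ divides $|H|$, $r^2$ divides $|T|$, and $|H|_\ell=|T|_\ell$ for every prime $\ell>r$.
\item[{\rm (ii)}] If $H$ has cyclic Sylow $r$-subgroups, then all subgroups of order $r$ in $T$ are conjugate.
\end{itemize}
\end{lemma}

\begin{lemma}\label{l:23}
Theorem \ref{t:simple} holds if $r\leqs3$.
\end{lemma}

\begin{proof}
If $r=2$, then a Sylow $2$-subgroup of $T$ is transitive, and an involution in its centre is a derangement. If $r=3$, then $T$ is $r$-elusive if and only if it has no derangement of odd prime order. By \cite[Lemma 3.3]{BG}, this holds if and only if we are in case (i) or (ii), or $T=\PSL_2(p)$ for a Mersenne prime $p$ and $H$ is one of certain subgroups with $C_p\leqs H<C_p{:}C_{(p-1)/2}$. In the last case the maximality of $M$ gives $M=N_L(C_p)$, so $H=C_p{:}C_{(p-1)/2}$, a contradiction. Finally, $|\mathrm{Out}(T)|\leqs2$ in (i) and (ii).
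\end{proof}

\begin{lemma}\label{l:alt}
If $r\geqs5$ and $T$ is alternating or sporadic, then $T$ is not $r$-elusive.
\end{lemma}

\begin{proof}
Suppose otherwise, and first let $T=A_m$. As $r^2$ divides $|T|$, we have $m\geqs2r\geqs10$. Choose a prime $\ell$ with $m/2<\ell\leqs m-3$. Then $\ell$ divides $|H|$, so $M$ is neither transitive and imprimitive nor, by Jordan's theorem, primitive on $\{1,\ldots,m\}$. Thus $M$ is the stabiliser of a $j$-set with $j<m/2$, and $n=\binom mj$. Sylvester's theorem gives $r>j$. Since $r$ divides $m(m-1)\cdots(m-j+1)$, a product of $\lfloor m/r\rfloor$ disjoint $r$-cycles has fewer than $j$ fixed points. It therefore fixes no $j$-set, a contradiction.

Now let $T$ be sporadic. Comparing Lemma \ref{l:basic}(i) with the lists of maximal subgroups \cite{atlas,DLP,Wilson}, we find that $r=5$ and $(T,H)$ is one of $(\mathrm{HS},\M_{22})$, $(\mathrm{McL},\M_{22})$, $(\mathrm{Co}_2,\M_{23})$ and $(\mathrm{Co}_3,\M_{23})$. Here $|H|_5=5$, while $T$ has non-conjugate subgroups of order $5$. This contradicts Lemma \ref{l:basic}(ii).
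\end{proof}

\section{Groups of Lie type}\label{s:lie}

From now on $T$ is of Lie type over $\mathbb F_q$, where $q=p^f$. We write $z(j)$ for a prime modulo which $p$ has order $fj$. By Zsigmondy's theorem it exists if $fj\geqs3$ and $(p,fj)\ne(2,6)$. Note that $z(j)\equiv1\pmod{fj}$.

Let $\ell\geqs5$ be a prime other than $p$, and let $i$ and $e$ be the orders of $p$ and $q$ modulo $\ell$. Then $(q^e-1)_\ell=(p^i-1)_\ell\,f_\ell$. The order formulae therefore give
\begin{equation}\label{e:part}
\mbox{if $\ell\nmid f$, $Y\in\mathrm{Lie}(p)$ and $\ell$ divides $|Y|$, then $|Y|_\ell\geqs(q^e-1)_\ell$.}
\end{equation}

For the rest of this section we assume that $T$ is not a Suzuki or Ree group, and write $T=\OO^{p'}(\G_\sigma)$ as in the Introduction. With $h$ as in Table \ref{tab:sub}, we call a prime \emph{large} if it exceeds $\max\{3,h\}$. A large prime divides neither $|\G_\sigma:T|$ nor the order of the Weyl group of $\G$. We say that $H$ has \emph{type $\X$} if $\X<\G$ is a closed connected $\sigma$-stable subgroup, parabolic or reductive, and $\X\cap T$ is a normal subgroup of $H$ whose index has no large prime divisor.

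\subsection{Semisimple elements}

Let $\ell\ne p$ be a large prime divisor of $n$, not necessarily the largest, and let $e$ be the order of $q$ modulo $\ell$. We recall some facts from \cite{BM} (see also \cite[Chapter 25]{MT}). Let $\bar S$ be a Sylow $\Phi_e$-torus of $\G$, so that $|\bar S_\sigma|=\Phi_e(q)^s$, where $s$ is the multiplicity of $\Phi_e$ in the order polynomial of $\G_\sigma$. Then $P=\OO_\ell(\bar S_\sigma)$ is a Sylow $\ell$-subgroup of $T$, and it is homocyclic of rank $s$ and exponent $(q^e-1)_\ell$. Put
$$E=\Omega_1(P)\cong\mathbb F_\ell^{\,s},\qquad W=N_{\G_\sigma}(\bar S)/C_{\G_\sigma}(\bar S).$$
The group $W$ is a complex reflection group of rank $s$ and order prime to $\ell$, and $E$ is a reduction modulo $\ell$ of its reflection representation. The degrees of $W$ are those degrees of the Weyl group that contribute a factor $\Phi_e$ to the order polynomial, so they are at most $h$. This description of $W$ holds for every connected reductive group.

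The coexponents of $W$ are also at most $h$. Indeed, if $T$ is classical, then $W$ is $S_d$, $G(c,1,s)$ or $G(c,2,s)$ with $cs\leqs d$. If $T$ is exceptional, then by \cite[Table 3]{BMM} either $W$ is cyclic, or it is a Weyl group with Coxeter number at most $h$, or it is one of the following Shephard--Todd groups, with the largest coexponent in brackets:
\begin{itemize}
\item $G_4\,(3)$ for ${}^3D_4(q)$;
\item $G_5\,(7)$, $G_8\,(5)$, $G_{25}\,(7)$ for $F_4(q)$ or $E_6^\e(q)$;
\item $G_8\,(5)$, $G_{26}\,(13)$ for $E_7(q)$;
\item $G_9\,(17)$, $G_{10}\,(13)$, $G_{16}\,(11)$, $G_{31}\,(29)$, $G_{32}\,(19)$ for $E_8(q)$.
\end{itemize}

\begin{lemma}\label{l:reg}
There exists $x\in E$ with trivial stabiliser in $W$, and any such $x$ satisfies $C_{\G}(x)^\circ=C_{\G}(\bar S)$. Moreover, every map between subsets of $E$ that is induced by conjugation in $T$ is induced by an element of $W$.
\end{lemma}

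\begin{proof}
As $\ell\nmid|W|$, reduction modulo $\ell$ preserves the dimension of the fixed space of each subgroup of $W$. So the number of vectors with trivial stabiliser is the value at $\ell$ of the characteristic polynomial of the reflection arrangement. By Orlik and Solomon \cite{OS} this is $\prod_i(\ell-m_i^*)$, where the $m_i^*$ are the coexponents, and it is positive since $\ell>h$.

Let $x$ be such a vector and put $\bar C=C_{\G}(x)^\circ$. Then $\bar S$ is a Sylow $\Phi_e$-torus of the reductive group $\bar C$, and the corresponding reflection group fixes $x$, so it is trivial. The degrees coming from $[\bar C,\bar C]$ are at least $2$, so none of them contributes a factor $\Phi_e$. Hence $\bar S\leqs Z(\bar C)$, and $\bar C=C_{\G}(\bar S)$.

It follows that $C_{\G}(P)^\circ=C_{\G}(\bar S)$. The unique Sylow $\Phi_e$-torus of this group is $\bar S$, so $N_T(P)$ normalises $\bar S$. Since $P$ is abelian, the last assertion follows from Burnside's fusion theorem.
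\end{proof}

We call such an element $x$ \emph{generic}. If $T$ is $\ell$-elusive, then after replacing $H$ by a conjugate we may assume that $H$ contains a generic element.

\begin{lemma}\label{l:maxrank}
If $H$ has type $\X$ and $\X$ has maximal rank in $\G$, then $T$ is not $\ell$-elusive.
\end{lemma}

\begin{proof}
Suppose that $x\in H$ is generic. Then $x\in\X$, so $x$ lies in a maximal torus $\bar R$ of $\X$. Now $\bar R\leqs C_{\G}(x)^\circ$ centralises $\bar S$. Since $\bar R$ is a maximal torus of $\G$, we get $\bar S\leqs\bar R\leqs\X$. Thus $P\leqs H$, which is impossible as $\ell$ divides $n$.
\end{proof}

\begin{lemma}\label{l:cent}
Let $\tau\in\mathrm{Aut}(T)$ have order prime to $\ell$, and assume that $H$ and $C_T(\tau)$ contain the same $\ell$-elements. Then $T$ is not $\ell$-elusive.
\end{lemma}

\begin{proof}
Suppose that $T$ is $\ell$-elusive and that $x\in H$ is generic. The group $P$ is central in the normal subgroup $C_{\G}(x)^\circ\cap T$ of $C_T(x)$, so it is the only Sylow $\ell$-subgroup of $C_T(x)$. Since $\tau$ fixes $x$, it normalises $P$ and acts linearly on $E$.

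Each $v\in E$ is $T$-conjugate to an element fixed by $\tau$. Hence $v^\tau$ is $T$-conjugate to $v$, and $v^\tau\in v^W$ by Lemma \ref{l:reg}. The ring $\mathbb F_\ell[E]^W$ is generated by polynomials $F$ of degree at most $h<\ell$. For each of them, $F\circ\tau-F$ has degree less than $\ell$ and vanishes on $\mathbb F_\ell^{\,s}$, so it is the zero polynomial. Thus $\tau$ fixes the field $\mathbb F_\ell(E)^W$ pointwise, and by Galois theory it acts on $E$ as an element of $W$. This element fixes $x$, so it is trivial. By coprime action, $\tau$ centralises $P$. Therefore $P\leqs H$, a contradiction.
\end{proof}

\begin{lemma}\label{l:count}
Suppose that $T$ is $\ell$-elusive. Let $Q$ be a Sylow $\ell$-subgroup of $H$, let $s'$ be its rank, and let $W'$ be the group induced by $N_H(Q)$ on $\Omega_1(Q)$.
\begin{itemize}
\item[{\rm (i)}] If $s\geqs2$, then $s'\geqs2$.
\item[{\rm (ii)}] We have $\ell^{\,s-s'}\leqs|W|/|W'|$.
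\end{itemize}
\end{lemma}

\begin{proof}
Take $Q\leqs P$ and put $E'=\Omega_1(Q)$. By Lemma \ref{l:reg}, $E$ is the union of the $W$-images of $E'$, and the stabiliser of $E'$ in $W$ has order at least $|W'|$. This gives (ii). If $s\geqs2$, then a reflection fixes a nonzero vector, which is not generic. So $W$ is intransitive on the $1$-spaces of $E$, and (i) follows.
\end{proof}

\subsection{Unipotent elements}

Now assume that $p$ is large. Then every nontrivial unipotent element of $\G$ has order $p$. Recall also that every $\sigma$-stable unipotent class of $\G$ meets $T$. We refer to \cite{LS12} for unipotent classes and their component groups.

\begin{lemma}\label{l:unip}
If $p$ is large and $H$ has type $\X$ with $\X$ reductive, then $T$ contains a derangement of order $p$.
\end{lemma}

\begin{proof}
The $p$-elements of $H$ lie in $\X$, so we may assume that $\X$ contains a regular unipotent element of $\G$. By \cite{SS} and \cite[Theorem 1.4]{TZ}, either $\X=A_1$, or $(\G,\X)$ is one of
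$$(A_{2m-1},C_m),\ (A_{2m},B_m),\ (A_6,G_2),\ (B_3,G_2),\ (D_m,B_{m-1}),\ (D_4,G_2),\ (E_6,F_4).$$
We claim that $\X$ misses the subregular class, which is stable under $\sigma$ and all graph automorphisms. This is clear for $\X=A_1$, which has only one class of nontrivial unipotent elements. For $\G=A_{d-1}$, the Jordan form $[d-1,1]$ occurs neither in $\Sp_d$ ($d$ even) nor in $\mathrm{SO}_d$ ($d$ odd). For $\G=B_3$, the form $[5,1^2]$ does not occur in $G_2$. In the remaining cases, up to triality, $\X$ has a trivial direct summand on the natural or $27$-dimensional module. But the subregular class has Jordan form $[2m-3,3]$ or $[13,9,5]$ on this module (see \cite{Law} for $E_6$). The claim follows.
\end{proof}

\begin{lemma}\label{l:sub}
Suppose that $p$ is large and $H=C_T(\tau)$ is a subfield subgroup. Then $T$ is $p$-elusive if and only if $(T,H)$ is as in Table \ref{tab:sub}.
\end{lemma}

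\begin{proof}
Lift $\tau$ and $\sigma=\tau^k$ to the simply connected cover $\tilde G$ of $\G$. The $p$-elements of $H$ and $T$ correspond to the unipotent elements of $\tilde G_\tau$ and $\tilde G_\sigma$, and $T$-conjugacy corresponds to $\tilde G_\sigma$-conjugacy.

Let $u\in\tilde G_\tau$ be unipotent and put $A=C_{\tilde G}(u)/C_{\tilde G}(u)^\circ$. Form $A\rtimes\langle\tau\rangle$, regarding $\tau$ as an automorphism of $A$. By the Lang--Steinberg theorem, the $\tilde G_\tau$-classes and the $\tilde G_\sigma$-classes in $u^{\tilde G}$ are parametrised by the $A$-classes in the cosets $A\tau$ and $A\tau^k$. If $g^{-1}\tau(g)=a$, then $g^{-1}\sigma(g)=a\,\tau(a)\cdots\tau^{k-1}(a)$. So $H$ meets every $T$-class in $u^{\tilde G}$ if and only if
\begin{equation}\label{e:power}
\mbox{the $k$th power map $A\tau\to A\tau^k$ is surjective.}
\end{equation}
The same argument in $\G$ shows that the analogue of \eqref{e:power} for the component group $A_0$ of $C_{\G}(u)$ is a necessary condition.

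Let $T=\PSL_d^\e(q)$, with $H$ of type $\GL_d^\eta(q_0)$. Every unipotent class is $\tau$-stable. The group $A$ is cyclic of order dividing $d$, with equality when $u$ is regular, and $\tau$ acts on it as the $\eta q_0$th power map. Hence \eqref{e:power} holds for all $u$ if and only if $d$ is prime to $(\e q-1)/(\eta q_0-1)$, as required.

For the other groups, let $\pi=\{2\}$ if $T$ is symplectic or orthogonal, $\pi=\{2,3,5\}$ if $T=E_8(q)$, and $\pi=\{2,3\}$ otherwise. There is a $\tau$-stable class with $A_0\cong S_j$ as follows. In types $B$, $C$, $D$ take $j=2$ and the classes $[3,1^{d-3}]$, $[2^2,1^{d-4}]$, $[3^2,1^{d-6}]$. In $G_2$, $F_4$, $E_6$, $E_7$, $E_8$ take $j=3,4,3,3,5$ and the classes $G_2(a_1)$, $F_4(a_3)$, $D_4(a_1)$, $D_4(a_1)$, $E_8(a_7)$. All automorphisms of $S_j$ are inner, so we can choose $u$ such that $\tau$ acts trivially on $A_0$. The $k$th power map on $S_j$ is not surjective if $k\leqs j$. Since $k\ne3$ when $T={}^3D_4(q)$, we conclude that $T$ is not $p$-elusive if $k\in\pi$. Nor is it $p$-elusive if $T=\PO_8^+(q_0^3)$ and $H={}^3D_4(q_0)$, because the class $[3,1^5]$ is not $\tau$-stable.

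The cases that remain are those in Table \ref{tab:sub}. Here $\tau$ and $\sigma$ generate the same group of diagram symmetries, so they stabilise the same unipotent classes. The group $A$ is a $\pi$-group. Let $Z$ be the image of $Z(\tilde G)$ in $A$, so that $A/Z=A_0$. Then $\tau$ induces a $\pi$-element on $Z$. It also does so on $A_0$: the action is trivial in types $B$, $C$, $D$, and otherwise $A_0$ is a symmetric group of degree at most $j$. Thus $A\rtimes\langle\tau\rangle$ is a $\pi$-group. As $k\notin\pi$, its $k$th power map is a bijection and \eqref{e:power} holds.
\end{proof}

\section{Classical groups}\label{s:class}

Let $T$ be classical, with natural module $V$ of dimension $d$, and let $\bar V=V\otimes\overline{\mathbb F}_p$. For $y\in T$, let $\nu(y)$ be the codimension of the largest eigenspace on $\bar V$ of a preimage of $y$. We prove the following.

\begin{theorem}\label{t:class}
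If $T$ is classical and $r$-elusive with $r\geqs5$, then $r=p$ is large, $r\nmid f$ and $H$ is a subfield subgroup.
\end{theorem}

Throughout this section we assume that $r\geqs5$ and $T$ is $r$-elusive. We use Aschbacher's theorem \cite{Asch,KL}, together with \cite{BHR,Kl} for the additional subgroups that arise from the exceptional graph automorphisms of $\Sp_4(2^f)$ and $\PO_8^+(q)$. Up to an automorphism of $T$, one of the following holds.
\begin{itemize}
\item[(a)] $M\in\mathcal C_6$; or $M$ has type $\OO_1(q)\Wr S_d$; or $T=\PO_8^+(q)$ and $H=[2^9].\mathrm{SL}_3(2)$; or $M\in\mathcal S$ has a socle that is alternating or not in $\mathrm{Lie}(p)$.
\item[(b)] $M\in\mathcal S$ has a non-alternating socle in $\mathrm{Lie}(p)$.
\item[(c)] $T=\PO_{2m}^+(q)$ and $H$ is the stabiliser of a nonsingular $1$-space; or $T=\PO_8^+(q)$ and $H=G_2(q)$; or $T=\Omega_{2m+1}(q)$ or $\Sp_{2m}(2^f)$ and $H$ has type $\OO_{2m}^-(q)$.
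\item[(d)] $M$ is any other geometric subgroup, or an additional subgroup of maximal rank in $\Sp_4(2^f)$ or $\PO_8^+(q)$.
\end{itemize}

\begin{lemma}\label{l:rank2}
The pair $(T,r)$ is none of $(\Omega_8^+(2),5)$, $(\PO_8^+(3),5)$, $(\Sp_8(2),5)$, $(\Omega_{10}^-(2),5)$, $(\PSL_6(3),13)$ and $(\Omega_8^+(4),17)$.
\end{lemma}

\begin{proof}
In each case $|T|_r=r^2$, so $|H|_r=r$. But $T$ has two elements of order $r$ whose fixed spaces on $V$ have different dimensions, contrary to Lemma \ref{l:basic}(ii).
\end{proof}

\begin{lemma}\label{l:a}
Case {\rm (a)} does not occur.
\end{lemma}

\begin{proof}
Every prime divisor of $|H|$ is at most $2d+1$, unless $\soc(M)=\mathrm J_1$ and $d\in\{7,8\}$. This is clear if $M\notin\mathcal S$, and for $M\in\mathcal S$ it follows from the lower bounds on the degrees of projective representations in \cite[Section 5.3]{KL}. By Lemma \ref{l:basic}(i), $|H|$ and $|T|$ have the same largest prime divisor. By \cite{Zav}, this prime is not $19$ if $d\in\{7,8\}$. So all prime divisors of $|T|$ are at most $2d+1$.

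Put $m=\lfloor d/2\rfloor$. Then $|T|$ is divisible by $p$, and by $z(j)$ whenever it exists and $j\leqs2m-2$ is even or $j\leqs m-1$ is odd. At most two of these $z(j)$ fail to exist, so $|T|$ has at least $m+\lfloor m/2\rfloor-2$ prime divisors. If $m\geqs12$, this exceeds the number of primes up to $4m+3$. (There are at most $4m/3+3$ such primes, which suffices for $m\geqs34$, and the smaller values are checked directly.) Thus $d\leqs23$. From \cite[Table 1]{Zav}, and the fact that $r^2$ divides $|T|$, we see that $T$ is one of
$$\PSU_3(5),\ \PSp_4(7),\ \PSL_6(3),\ \Omega_8^+(4),\ \Omega_8^+(2),\ \PO_8^+(3),\ \Sp_8(2),\ \Omega_{10}^-(2).$$
Lemma \ref{l:rank2} eliminates the last four groups, and it leaves only $r=11$ for $\PSL_6(3)$ and $r=5$ for $\Omega_8^+(4)$. For the first four groups, the tables in \cite{BHR} show that a subgroup $H$ as in (a) has order not divisible by $5^2$, $7^2$, $13^2$, $17^2$, respectively. For $\PSL_6(3)$ and $\Omega_8^+(4)$ this contradicts Lemma \ref{l:basic}(i). For $\PSU_3(5)$ and $\PSp_4(7)$ it forces $r=p=|H|_p$. This contradicts Lemma \ref{l:basic}(ii), because $T$ has elements of order $p$ with different Jordan forms.
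\end{proof}

If $r\ne p$, let $e$ be the order of $q$ modulo $r$. Let $c$ be the order of $\e q$ modulo $r$ if $T=\PSL_d^\e(q)$, and put $c=\mathrm{lcm}(2,e)$ otherwise. Note that $c<r$.

\begin{lemma}\label{l:b}
Case {\rm (b)} does not occur.
\end{lemma}

\begin{proof}
Let $Y=\soc(M)$. We apply \cite[Theorem 1]{BGloc}. The examples with $r\geqs5$ in parts (i)--(iii) of that theorem all fall under (a), so part (iv) holds. This says that $d\geqs6$, that $M$ lies outside the collections $\mathcal A$ and $\mathcal B$ defined there, that $r\ne p$, and that either $c>d/2$, or $c=d/2$ and $T=\PO_d^-(q)$. In particular,
$$d<2r\quad\mbox{and}\quad|T|_r=(q^e-1)_r.$$
Since $d\geqs6$ and $M\notin\mathcal A\cup\mathcal B$, a theorem of Guralnick and Saxl \cite[Theorem 7.1]{GS} gives $\nu(y)>2$ for all $1\ne y\in H$.

Suppose that $r$ divides $f$. Then $z(1)>f\geqs r$, so $H$ contains a Sylow $z(1)$-subgroup of $T$. Hence it contains an element with eigenvalues $\lambda,\lambda^{-1},1,\ldots,1$, where $\lambda\in\mathbb F_q$ has order $z(1)$. This is a contradiction, so $r\nmid f$.

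As $r$ divides $n$, \eqref{e:part} now shows that $r\nmid|Y|$. Therefore an element of order $r$ in $H$ induces a field automorphism of $Y$, which preserves the irreducible module $\bar V$ up to isomorphism. By Steinberg's tensor product theorem, $\bar V$ has at least $r$ nontrivial tensor factors. Thus $d\geqs2^r>2r$, a contradiction.
\end{proof}

\begin{lemma}\label{l:c}
Case {\rm (c)} does not occur.
\end{lemma}

\begin{proof}
Here $r$ divides $p(q^m-1)$, where $m=4$ if $H=G_2(q)$. Note that $G_2(q)$ fixes a nonsingular $1$-space. Let $\GL_m(q)$ act naturally on a nondegenerate subspace $V_0=U\oplus U^*$ of $V$, where $U$ and $U^*$ are totally singular $m$-spaces, and trivially on $V_0^\perp$.

If $r\ne p$, let $y$ be an element of order $r$ in a Singer cycle of $\GL_m(q)$. Then $C_{V_0}(y)=0$. If $r=p$, then $T$ is orthogonal and $z(m)$ divides $n$, so $p>m$. In this case let $y$ be a regular unipotent element of $\GL_m(q)$. It has order $p$, and $C_{V_0}(y)$ is totally singular.

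In both cases $y\in T$. If $T=\PO_{2m}^+(q)$, then $y$ fixes no nonsingular $1$-space. If $T=\Omega_{2m+1}(q)$, then every nonsingular $1$-space fixed by $y$ is isometric to $V_0^\perp$, so its orthogonal complement has plus type. If $T=\Sp_{2m}(2^f)$, then $y$ fixes no nonzero linear functional. So it fixes only one of the quadratic forms that polarise to the symplectic form, and this form has plus type. Thus $y$ is a derangement.
\end{proof}

\begin{lemma}\label{l:d}
In case {\rm (d)} we have $r>d$ and $r\nmid f$.
\end{lemma}

\begin{table}[ht]
\small\renewcommand{\arraystretch}{1.2}
$$\begin{array}{llll}\hline
T&j&\mbox{Exceptional types of $H$}&j'\\ \hline
\PSL_d(q)&d&\GL_{d/k}(q^k),\ \Sp_d(q),\ \OO_d^-(q),\ \GU_d(q^{1/2})\ (d\mbox{ odd})&d-1\\
\PSU_d(q),\ d\mbox{ odd}&2d&\GU_{d/k}(q^k)&2d-4\\
\PSU_d(q),\ d\mbox{ even}&2d-2&\GU_1(q)\times\GU_{d-1}(q)&d\\
\PSp_d(q)&d&\Sp_{d/k}(q^k),\ \GU_{d/2}(q)\ (d/2\mbox{ odd}),\ (q^2+1){:}4\ (d=4)&d-2\\
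\Omega_d(q),\ d\mbox{ odd}&d-1&\mbox{none}&\\
\PO_d^-(q)&d&\OO^-_{d/k}(q^k),\ \GU_{d/2}(q)&d-2\\
\PO_d^+(q)&d-2&\OO_2^-(q)\times\OO_{d-2}^-(q),\ \GU_{d/2}(q),&d^*\\
&&\OO_{d/2}(q^2)\ (d/2\mbox{ odd}),\ \OO_2^-(q)\times\GU_3(q)\ (d=8)&\\ \hline
\end{array}$$
\caption{The primes in Lemma \ref{l:d}; $d^*$ is the odd member of $\{d/2-1,d/2\}$}\label{tab:z}
\end{table}

\begin{proof}
Suppose that $r\leqs d$ or $r\mid f$. Referring to Table \ref{tab:z}, put $z=z(j')$ if $H$ has one of the exceptional types, and $z=z(j)$ otherwise. We make two adjustments. If $T=\PSL_d(p)$ with $d$ prime and $H$ has type $\GL_1(p^d)$, we take $z=z(d-2)$. If $T=\Omega_8^+(4)$, we read $z(3)$ as $7$.

If $r\mid f$, then $z$ exists, and the order formulae in \cite[Chapter 4]{KL} and \cite{BHR} show that it divides $n$. But $z>f\geqs r$, a contradiction.

So $5\leqs r\leqs d$. Then $T$ is not one of $\PSL_6(2)$, $\PSU_5(2)$, $\PSU_6(2)$, $\Sp_6(2)$ and $\Omega_8^-(2)$, because $r^2$ divides $|T|$. By Lemma \ref{l:rank2}, it is not $\Sp_8(2)$ or $\Omega_8^+(2)$. Hence $z$ exists, and $z\geqs d-1$. If $H$ has type $\GU_1(q)\times\GU_{d-1}(q)$ with $d$ even, then $z>d$ divides $n=q^{d-1}(q^d-1)/(q+1)$, a contradiction. In all other cases the order formulae show that $z$ divides $|T|$ but not $|H|$. Since $r$ divides $|H|$, we get $r>z$, and so $r\geqs z+2>d$. This is again a contradiction.
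\end{proof}

\begin{proof}[Proof of Theorem \ref{t:class}]
By the preceding lemmas, we are in case (d), $r$ is large and $r\nmid f$. Either $H$ is a subfield subgroup or it has type $\X$ for some $\X$. If $r=p$, then $H$ is not parabolic, so it is a subfield subgroup by Lemma \ref{l:unip}. We assume that $r\ne p$ and derive a contradiction. Lemma \ref{l:maxrank} excludes the subgroups of maximal rank, and three cases remain.

\smallskip
\noindent\emph{Case 1. $M\in\mathcal C_5$; or $T$ is linear and $M\in\mathcal C_8$; or $T$ is orthogonal and either $H$ has type $\Sp_{d-2}(q)$, or $\X$ is the connected stabiliser of an orthogonal decomposition of $\bar V$ into two subspaces of odd dimension.}

\smallskip
Here $H$ has the same $r$-elements as $C_T(\tau)$, where $\tau$ is a field, graph or graph-field automorphism whose order is $2$ or a prime divisor of $f$. This contradicts Lemma \ref{l:cent}.

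\smallskip
\noindent\emph{Case 2. $T$ is orthogonal, $M\in\mathcal C_2\cup\mathcal C_3$, and $\X$ is the connected stabiliser of an orthogonal decomposition of $\bar V$ into $t\geqs3$ subspaces of odd dimension.}

\smallskip
Let $x\in H$ be generic, and lift it to an element of order $r$ in $\mathrm{SO}(\bar V)$. It fixes a nonzero vector in each summand, so $\dim C_{\bar V}(x)\geqs3$. The connected centraliser of $x$ is the product of $\mathrm{SO}(C_{\bar V}(x))$ and some general linear groups, so its connected centre acts by scalars on each eigenspace of $x$. By Lemma \ref{l:reg}, $\bar S$ therefore preserves every $x$-invariant subspace of $\bar V$. Hence $\bar S\leqs\X$ and $P\leqs H$, a contradiction.

\smallskip
\noindent\emph{Case 3. $M\in\mathcal C_4\cup\mathcal C_7$.}

\smallskip
Here $d\geqs6$. There is an element $y\in T$ of order $r$ with $\nu(y)\leqs c$, and we may assume that $y\in H$. Since $r>d$, modulo scalars we can write $y=y_1\otimes y_2$ on factors of dimensions $d_1,d_2\geqs2$, where $y_1$ is a nonscalar element of order $r$ in the classical group on the first factor. Then $\nu(y)\geqs d_2\,\nu(y_1)$, so $c\geqs2$. The nontrivial eigenvalues of $y_1$ fall into sets of size $c$ on which the multiplicity is constant, so $\nu(y_1)\geqs c-1$. It follows that $c=d_2=2$ and $\nu(y_1)=1$. But then $d_1=2$ and $d=4$, a final contradiction.
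\end{proof}

\section{Exceptional groups}\label{s:exc}

\begin{theorem}\label{t:exc}
If $T$ is an exceptional group of Lie type and is $r$-elusive with $r\geqs5$, then $T$ is not a Suzuki or Ree group, $r=p$ is large, $r\nmid f$ and $H$ is a subfield subgroup.
\end{theorem}

Again we assume throughout that $r\geqs5$ and $T$ is $r$-elusive. The groups $G_2(2)'$ and ${}^2G_2(3)'$ are classical. For the maximal subgroups of the groups of twisted rank at most $2$ we refer to \cite[Chapter 4]{Wilson} and \cite{BHR}, adding the subgroup $\PGL_2(13)$ of ${}^2F_4(8)$ found in \cite{Cr1}.

\begin{lemma}\label{l:tiny}
$T$ is not one of $G_2(3)$, $G_2(4)$, ${}^2F_4(2)'$, $F_4(2)$ and ${}^2E_6(2)$.
\end{lemma}

\begin{proof}
We use Lemma \ref{l:basic}(i) and \cite{atlas,Cr1}. For $G_2(3)$ there is no candidate for $r$. For $G_2(4)$ we have $r=5$, and $5\cdot7\cdot13$ divides $|H|$. For $F_4(2)$ and ${}^2E_6(2)$ we have $r\leqs7$, and $13\cdot17$, respectively $13\cdot17\cdot19$, divides $|H|$. There are no such subgroups $H$. For ${}^2F_4(2)'$ we have $r=5$, and $65$ divides $|H|$. So $H=\PSL_2(25)$, and $5\nmid n$.
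\end{proof}

\begin{lemma}\label{l:ree}
$T$ is not a Suzuki or Ree group.
\end{lemma}

\begin{proof}
Here $r\ne p$. Let $T={}^2B_2(q)$ or ${}^2G_2(q)$. Then $|H|_r\in\{1,|T|_r\}$ unless $H$ is a group of the same type over a subfield. In that case $z(4)$, respectively $z(6)$, divides $n$. So $r>f$, and $|H|_r=|T|_r$ as in \eqref{e:part}. This is a contradiction.

Let $T={}^2F_4(q)$ with $q\geqs8$. If $z(12)$ divides $|H|$, then $H=C{:}12$ for a cyclic Hall subgroup $C$, and $r$ cannot divide both $|H|$ and $n$. Thus $r\geqs z(12)>12f\geqs36$. The Sylow $r$-subgroups of $T$ and of each possible $H$ are now homocyclic of the same exponent and of rank at most $2$. So those of $H$ are cyclic, and a Sylow $r$-subgroup $P$ of $T$ has rank $2$. The group $N_T(P)/C_T(P)$ has order $16$, $48$ or $96$, and its centre, of order $2$, $2$ or $4$, acts by scalars on $\Omega_1(P)$. Its orbits on the $r+1$ subgroups of order $r$ therefore have length at most $24$. This contradicts Lemma \ref{l:basic}(ii).
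\end{proof}

For the remaining groups we use the reduction theorem \cite[Theorem 8]{LS03}, as corrected in \cite{CST}. We combine it with the restrictions on almost simple maximal subgroups in \cite{LS99,Cr1,Cr2,Cr3} (see also \cite{BT}). These show that one of the following holds.
\begin{itemize}
\item[(I)] $H$ has type $\X$, with $\X$ parabolic or reductive of maximal rank (see \cite{LSS}).
\item[(II)] $H=C_T(\tau)$ for a field, graph or graph-field automorphism $\tau$ of prime order. Thus $H$ is a subfield subgroup, or $H={}^2G_2(q)$ or ${}^2F_4(q)$, or $H$ has type $F_4$ or $C_4$ in $E_6^\e(q)$, or type $G_2$ or $A_2$ in ${}^3D_4(q)$.
\item[(III)] $H$ has type $\X$, where $\X$ is as follows:
$$\begin{array}{ll}
G_2(q):&A_1\\
F_4(q):&A_1,\ G_2,\ A_1G_2\\
E_6^\e(q):&A_2,\ G_2,\ A_2G_2\ \mbox{(with fixed points $A_2^\e(q)G_2(q)$)}\\
E_7(q):&A_1,\ A_2,\ A_1A_1,\ A_1G_2,\ D_4,\ A_1F_4,\ G_2C_3\\
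E_8(q):&A_1,\ B_2,\ A_1A_2,\ F_4,\ A_1G_2G_2,\ G_2F_4.
\end{array}$$
\item[(IV)] $T\ne{}^3D_4(q)$, and every prime divisor of $|H|$ is at most $61$, and at most $19$ if $T=G_2(q)$.
\item[(V)] $T=E_8(q)$ and $H$ is almost simple with socle $\PSL_2(p^g)$, where $p^g\leqs2624$.
\end{itemize}
Case (IV) collects the exotic local subgroups, the Borovik subgroup and the remaining almost simple subgroups.

\begin{lemma}\label{l:exclarge}
Case {\rm (IV)} does not occur, $r$ is large and $r>f$.
\end{lemma}

\begin{proof}
In (IV), Lemma \ref{l:basic}(i) shows that the same bound holds for the prime divisors of $|T|$. By \cite[Table 1]{Zav}, $T$ is then one of the groups excluded in Lemma \ref{l:tiny}.

Let $T={}^3D_4(q)$. If $z(12)$ divides $|H|$, then $H=\Phi_{12}(q){:}4$, and $r$ cannot divide both $|H|$ and $n$. So $r\geqs z(12)>12f$. For $T=G_2(q)$, $F_4(q)$, $E_6(q)$, ${}^2E_6(q)$, $E_7(q)$, $E_8(q)$, let
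$$\{j,j'\}=\{3,6\},\ \{8,12\},\ \{9,12\},\ \{12,18\},\ \{14,18\},\ \{24,30\},$$
respectively. Both $z(j)$ and $z(j')$ exist, divide $|T|$ and exceed $\max\{h,f\}$. By inspection, no subgroup in (I), (II), (III) or (V) has order divisible by both (compare \cite[Table 10.5]{LPS}). So one of them divides $n$.
\end{proof}

\begin{lemma}\label{l:III}
If $r\ne p$, then case {\rm (III)} does not occur.
\end{lemma}

\begin{proof}
We use the notation of Lemma \ref{l:count}, with $\ell=r$. A Sylow $r$-subgroup of $H$ is homocyclic of exponent $(q^e-1)_r$, and its rank $s'$ is the multiplicity of $\Phi_e$ in the order polynomial of $\X_\sigma$. Since $r$ divides both $|H|$ and $n$, we have $1\leqs s'<s$. Lemma \ref{l:count}(i) gives $2\leqs s'<s$. In particular, $T\ne G_2(q)$.

Next we bound $r$ from below. Let $z$ be the largest prime divisor of $|\PSL_2(q^7)|$ if $T=E_7(q)$, and of $|T|$ otherwise. By \cite{Zav} and Lemma \ref{l:tiny}, we have $z\geqs73$. Moreover, $z\geqs127$ for $E_7(q)$, $z=331$ for $E_8(2)$, and $z>1000$ for $E_8(q)$ with $q>2$. If $T\ne E_7(q)$, then every cyclotomic factor of the order polynomial of $\G_\sigma$ has smaller multiplicity in that of $\X_\sigma$. For $E_7(q)$ this holds for $\Phi_1,\Phi_2,\Phi_7$ and $\Phi_{14}$. Also $p$ divides $n$. Hence $z$ divides $n$, and $r\geqs z$. As $331^2\nmid|E_8(2)|$, we obtain the bounds on $r$ in Table \ref{tab:W}.

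\begin{table}[ht]
\renewcommand{\arraystretch}{1.15}
$$\begin{array}{llllll}\hline
T&r&e&s&|W|&\X:(s',\ \mbox{lower bound for }|W'|)\\ \hline
F_4(q)&\geqs73&1,2&4&1152&A_1G_2:(3,24)\\
E_6^\e(q)&\geqs73&1&6&51840&A_2G_2:(4,72)\\
&&2&4&1152&A_2G_2:(3,24)\\
&&3&3&648&A_2G_2:(2,18)\\
E_7(q)&\geqs127&1,2&7&2903040&D_4:(4,192);\ \ A_1F_4,\,G_2C_3:(5,576)\\
&&3,6&3&1296&D_4,\,A_1F_4,\,G_2C_3:(2,24)\\
E_8(q)&>1000&1,2&8&696729600&G_2F_4:(6,13824)\\
&&3,6&4&155520&G_2F_4:(3,432)\\
&&4&4&46080&\mbox{none}\\ \hline
\end{array}$$
\caption{Data for Lemma \ref{l:III}; for $E_6^\e(q)$, $e$ is the order of $\e q$ modulo $r$}\label{tab:W}
\end{table}

The table lists all $e$ with $s\geqs3$. Its last column gives the subgroups $\X$ for which these bounds do not already imply $r^{s-s'}>|W|$. The lower bound for $|W'|$ comes from the reflection group attached to a Sylow $\Phi_e$-torus of $\X$. In every case $r^{s-s'}>|W|/|W'|$, contrary to Lemma \ref{l:count}(ii).
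\end{proof}

\begin{proof}[Proof of Theorem \ref{t:exc}]
By Lemmas \ref{l:ree} and \ref{l:exclarge}, $T$ is not a Suzuki or Ree group, $r$ is large, $r>f$, and (IV) does not hold.

Suppose that (V) holds. Then $g\leqs11<r$, so all $r$-elements of $H$ lie in its socle. If $r=p$, then $H$ has at most two classes of elements of order $p$, while $T$ has more. If $r\ne p$, then a Sylow $r$-subgroup of $H$ is cyclic, of order at least $(q^e-1)_r$ by \eqref{e:part}. Since $r$ divides $n$, we get $s\geqs2$, contrary to Lemma \ref{l:count}(i).

So (I), (II) or (III) holds. Lemmas \ref{l:maxrank}, \ref{l:cent} and \ref{l:III} show that $r=p$. Thus $p\geqs5$ and $H$ is not parabolic, so Lemma \ref{l:unip} leaves only the subfield subgroups.
\end{proof}

\section{Primitive groups}\label{s:prim}

We can now assemble the proofs of the main results.

\begin{proof}[Proof of Theorem \ref{t:simple}]
By Lemmas \ref{l:23} and \ref{l:alt}, we may assume that $r\geqs5$ and $T$ is of Lie type. If $T$ is $r$-elusive, then (iii) holds by Theorems \ref{t:class} and \ref{t:exc} and Lemma \ref{l:sub}. Conversely, if (iii) holds, then $T$ is $r$-elusive by Lemma \ref{l:sub}. The same two theorems then give $r\nmid f$. Since $r=p\geqs5$, it follows that $r\nmid|\mathrm{Out}(T)|$.
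\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
We argue as in \cite{BGW}, using the O'Nan--Scott theorem \cite[Chapter 4]{DM}. If $G$ has a regular minimal normal subgroup, then that subgroup contains a derangement of order $r$. If $G$ is of simple or compound diagonal type, then a simple factor of $\soc(G)$ is semiregular and $|\Omega|$ is a power of its order, so the same conclusion holds.

Otherwise $\soc(G)=T^m$ and $G\leqs L\Wr S_m$ acts on $\Delta^m$ as in the statement, and $r$ is the largest prime divisor of $|\Delta|$. If $t\in T$ is a derangement of order $r$ on $\Delta$, then $(t,1,\ldots,1)$ is one on $\Omega$. By Theorem \ref{t:simple}, such an element $t$ exists unless (i), (ii) or (iii) holds.

Assume that one of these holds, and let $g=(g_1,\ldots,g_m)\rho\in L\Wr S_m$ have order $r$. If $\rho$ fixes $i$, then $g_i^r=1$. So $g_i\in T$, since $r\nmid|L:T|$, and $g_i$ fixes a point of $\Delta$. Around each $r$-cycle of $\rho$ the product of the $g_i$ is trivial, so $g$ fixes a tuple in the corresponding coordinates. Hence $g$ has a fixed point on $\Omega$, and $G$ is $r$-elusive.
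\end{proof}

\begin{proof}[Proof of Corollary \ref{c:two}]
We only need to consider the three cases of Theorem \ref{t:main}. In (i) we have $G=\M_{11}\Wr K$. In (ii), $|\Delta|=2^8\cdot3^2$ and $T$ is not elusive by \cite{G}, so it contains a derangement of order $2$.

In (iii), let $j$ be maximal such that $\Phi_j$ divides the order polynomial of $\G_\sigma$, except that we take $j=d-1$ if $T$ is linear and $H$ is unitary (here $d$ is odd, by Table \ref{tab:sub}). Then $z(j)$ divides $|T|$ but not $|H|$. Since $f\geqs2$ and $j\geqs\max\{2,h/2\}$, the prime $z(j)$ is large and exceeds $f$. The same is therefore true of the second largest prime divisor $\ell$ of $|\Delta|$. As $\ell\ne p$ and $k$ divides $f$, Lemma \ref{l:cent} gives a derangement of order $\ell\geqs5$ in $T$, and hence in $\soc(G)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:quasi}]
Since $N$ is a minimal normal subgroup and is transitive on $\Sigma$, it is faithful on $\Sigma$. Its image is a minimal normal subgroup of the primitive group $G^\Sigma$, so it is regular or equal to $\soc(G^\Sigma)$. In either case, using Corollary \ref{c:two} in the second, $N$ has an element of the required order that fixes no block. Such an element fixes no point.
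\end{proof}

\end{document}
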